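\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\bs}{\bar\sigma}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Hilb}{Hilb}

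\begin{document}

\title{Multiple structures that smooth to hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14D06, 14D15, 14E20, 14J42}
\keywords{Ropes, Enriques manifolds, hyperk\"ahler manifolds, branched coverings, Hilbert scheme}

\begin{abstract}
We show that a smooth projective variety of dimension $2n\geq 4$ is an Enriques manifold if and only if it supports a non-reduced scheme of multiplicity between $2$ and $n+1$ which is a flat limit of hyperk\"ahler manifolds. The multiplicity is then the index, and the degeneration comes from a deformation of the universal covering map. No assumption is made on the deformation type or on the monodromy. In particular, $K3$ carpets on rational surfaces have no hyperk\"ahler analogue in higher dimension. We then classify the ropes of multiplicity at most $n+1$ with semistable conormal bundle that smooth to hyperk\"ahler manifolds, and we compute the complete local ring of the Hilbert scheme at each of them. The Hilbert point is smooth exactly when the index is $2$ or $3$.
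\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with two questions: which multiple structures on smooth varieties are flat limits of hyperk\"ahler manifolds, and what the Hilbert scheme looks like at such a limit.

The simplest multiple structures are ropes, in which the ideal of the support has square zero and is a vector bundle on the support. Ropes of multiplicity two, or ribbons, were studied by Bayer and Eisenbud as limits of canonical curves (see \cite{BE}). For $K3$ surfaces there are two quite different sources of such limits. Gallego and Purnaprajna smoothed $K3$ carpets on rational normal scrolls (see \cite{GP}), and Gallego, Gonz\'alez and Purnaprajna smoothed $K3$ carpets on Enriques surfaces (see \cite{GGP}). The first kind is related to branched double covers, and the second to \'etale ones.

Enriques manifolds, the free quotients of hyperk\"ahler manifolds, were introduced by Boissi\`ere, Nieper-Wi{\ss}kirchen and Sarti and by Oguiso and Schr\"oer (see \cite{BNS}, \cite{OS}; see \cite{MM} for recent progress on their classification). The order $d$ of the fundamental group of an Enriques manifold $Y$ of dimension $2n$ is called its index, and it divides $n+1$. We put
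\[
\sE=K_Y\oplus K_Y^{\otimes 2}\oplus\dots\oplus K_Y^{\otimes d-1}.
\]
Mukherjee and Raychaudhury proved in \cite{MR} that every embedded rope on $Y$ with conormal bundle $\sE$ is a limit of hyperk\"ahler manifolds, and that its Hilbert point is smooth if $d=2$. So the second kind of carpet generalizes. This leaves open whether the first kind does, whether there are other limits of comparable multiplicity, and what happens to the Hilbert scheme for $d\geq 3$.

Our main result is a converse to their smoothing theorem. Suppose that hyperk\"ahler manifolds of dimension $2n\geq 4$ degenerate to a scheme of multiplicity $d\geq 2$ along a smooth variety $Y$. We show that if $d\leq n+1$, then $Y$ is an Enriques manifold of index $d$, and the family is, after a base change, the image of a deformation of its universal cover. The same holds for any $d$ if $Y$ is not uniruled, or if it carries a holomorphic form of positive degree. The range $d\leq n+1$ contains every possible index, so this characterizes Enriques manifolds. Because of the carpets on scrolls, the statement is false for $n=1$. We also show that the singularity of the Hilbert scheme at a rope with conormal bundle $\sE$ depends only on $d$. The Hilbert point is smooth for $d=3$ and singular for all $d\geq 4$.

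The closest earlier result in the direction of the main theorem concerns maps rather than degenerations: a dominant rational map from a hyperk\"ahler $2n$-fold to a $2n$-fold without holomorphic forms has degree at least $n+1$. This goes back to Alzati and Pirola (see \cite{AP}, and also \cite{Bai}, \cite{Vo}). Its topological counterpart is the bound of Berstein and Edmonds for branched coverings, and we use their transfer method (see \cite{BeEd}, \cite{BR}). To apply it to a degeneration, we realize a nearby smooth fibre as a non-holomorphic branched covering of $Y$, and we recover a Hodge structure from the nilpotent orbit, in the spirit of \cite{So}. These arguments stop short of $d=n+1$, which is the case of $K3$ carpets. For that case we use a second identity, which involves the ramification class, together with a positivity argument for the hyperk\"ahler metric. We do not know the smallest multiplicity that can occur on a uniruled support.

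Section \ref{prelim} collects notation and known results. In Section \ref{support} we prove the main result (Theorem \ref{main}). In Section \ref{hilbert} we reduce the deformation theory of a class of multiple structures on Enriques manifolds to that of finite algebras (Theorem \ref{local}). From this we deduce the characterization of Enriques manifolds, the classification of smoothable ropes and the description of their Hilbert points (Corollary \ref{charact}, Theorems \ref{ropes} and \ref{point}). The Appendix contains a computation with the Fujiki relation.

\section{Preliminaries and notation}\label{prelim}

We work over $\CC$. Cohomology has complex coefficients unless stated otherwise.

\subsection{Hyperk\"ahler manifolds}
A \emph{hyperk\"ahler manifold} is a simply connected compact K\"ahler manifold $X$ of dimension $2n$ such that $H^0(\Omega^2_X)$ is spanned by a symplectic form $\sigma$. Its holomorphic forms are spanned by $1,\sigma,\dots,\sigma^n$, and its K\"ahler deformations are hyperk\"ahler (see \cite{Be}). The Beauville form $q$ on $H^2(X)$ satisfies the Fujiki relation
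\begin{equation}\label{fujiki}
\int_X\alpha^{2n}=c_X\,q(\alpha)^n,\qquad c_X>0
\end{equation}
(see \cite{Fu}). We need two results of Verbitsky and Looijenga--Lunts.

\begin{theorem}[\cite{V1}, \cite{V2}, \cite{LL}]\label{llv}
Let $X$ be a hyperk\"ahler manifold.
\begin{itemize}
\item[(1)] The action of $\mathfrak{so}(H^2(X,\RR),q)$ on $H^2(X,\RR)$ extends to an action on $H^*(X,\RR)$ by derivations of degree zero. Thus the corresponding connected spin group acts by graded algebra automorphisms.
\item[(2)] Let $\kappa$ be a K\"ahler class, and give $X$ the Ricci-flat metric in this class. The operators of multiplication by $\sigma,\bs,\kappa$ and their adjoints generate a graded Lie algebra $\mathfrak g_{-2}\oplus\mathfrak g_0\oplus\mathfrak g_2$, in which $\mathfrak g_2$ is spanned by the three multiplication operators.
\end{itemize}
\end{theorem}

Multiplication by $\sigma^{n-p}$ is an isomorphism $\Omega_X^p\to\Omega_X^{2n-p}$ for $p\leq n$. Hence the Hodge filtration on $H^*(X)$ is, up to reindexing, the monodromy filtration of the nilpotent operator of multiplication by $\sigma$. It therefore depends only on the algebra $H^*(X)$ and the line $\CC\sigma$. We denote it by $F(\sigma)$. The same recipe defines $F(g\sigma)=gF(\sigma)$ for every graded algebra automorphism $g$.

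\subsection{Enriques manifolds}
\begin{definition}
An \emph{Enriques manifold} is a connected complex manifold $Y$ which is not simply connected and whose universal cover $\pi:X\to Y$ is hyperk\"ahler. The degree $d$ of $\pi$ is the \emph{index} of $Y$.
\end{definition}
This is the definition of \cite{OS}; it does not include quotients of Calabi--Yau manifolds. By \cite[Section 2]{OS}, $Y$ is projective, $\pi_1(Y)$ is cyclic and $d$ divides $n+1$. The line bundles attached to the characters of $\pi_1(Y)$ are the powers of $K_Y$, so that $\pi_*\sO_X=\sO_Y\oplus\sE$. Examples of index $2$, $3$ and $4$ are given in \cite{BNS} and \cite{OS}.

\subsection{Multiple structures and their smoothings}
\begin{definition}
Let $Y$ be a smooth connected projective variety. A \emph{multiple structure} on $Y$ is a projective scheme $Z$ with $Z_{\mathrm{red}}=Y$. Its \emph{multiplicity} is the length of its local ring at the generic point. It is a \emph{rope with conormal bundle $\sF$} if the ideal $\sF$ of $Y$ has square zero and is locally free on $Y$.
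\end{definition}

A multiple structure is allowed to have embedded components.

\begin{definition}
A \emph{hyperk\"ahler smoothing} of $Z\subset\PP^N$ is a closed subscheme $\sZ\subset\PP^N\times T$, flat over a smooth connected pointed curve $(T,0)$, such that $\sZ_0=Z$ and $\sZ_t$ is a hyperk\"ahler manifold for $t\neq0$. An abstract multiple structure has a hyperk\"ahler smoothing if it has one in some projective embedding.
\end{definition}

We write $h$ for the hyperplane class. We freely shrink $T$ and make finite base changes. By semistable reduction we may then assume that there is a projective morphism $\psi:\sV\to\sZ$, an isomorphism over $T\setminus\{0\}$, such that $\sV$ is smooth and $\sV_0$ is a reduced normal crossing divisor. In particular the monodromy is unipotent.

We use the following facts from \cite{St}. The higher direct images of the sheaves $\Omega^k_{\sV/T}(\log\sV_0)$ are locally free and commute with base change. The restriction of the logarithmic de Rham complex to $\sV_0$ computes the limit cohomology with its Hodge filtration $F_{\lim}$. The specialization map $H^*(Y)\to H^*(\sV_0)\to H^*_{\lim}$ is induced by the pull-back of forms, so it respects the Hodge filtrations.

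\section{The support of a smoothable multiple structure}\label{support}

This section proves the following result.

\begin{theorem}\label{main}
Let $Z\subset\PP^N$ be a multiple structure of multiplicity $d\geq2$ on a smooth variety $Y$ of dimension $2n\geq4$, and let $\sZ\to T$ be a hyperk\"ahler smoothing of $Z$. Then exactly one of the following holds.
\begin{itemize}
\item[(1)] $Y$ is an Enriques manifold of index $d$. After a finite base change, the normalization of $\sZ$ is a smooth family of hyperk\"ahler manifolds, and its central fibre is the universal cover of $Y$.
\item[(2)] $Y$ is uniruled, $H^0(\Omega^k_Y)=0$ for all $k>0$, and $d\geq n+2$.
\end{itemize}
\end{theorem}

We keep this notation throughout the section, and we put $X=\sZ_t$ for a small $t\neq0$. There need not be any holomorphic map from $X$ to $Y$. The first lemma provides a substitute.

\begin{lemma}\label{cover}
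The specialization map $H^*(Y)\to H^*(X)$ is injective. Let $R$ be its image, let $K\in R$ be the image of $c_1(K_Y)$, and let $P:H^*(X)\to R$ be the orthogonal projection for the Poincar\'e pairing. For $\alpha\in H^2(X)$ put
\[
\chi_\alpha(\xi)=\xi^d\exp\Big(-d\sum_{k\geq1}\frac{P(\alpha^k)}{k}\,\xi^{-k}\Big).
\]
Then $\chi_\alpha$ is a polynomial in $\xi$, and
\begin{equation}\label{two}
\chi_\alpha(\alpha)=0,\qquad K\cdot\chi_\alpha'(\alpha)=0.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1. A branched covering.} For $y\in Y$, let $\Pi_y$ be the linear subspace of $\PP^N$ through $y$ whose tangent space is the orthogonal complement of $T_yY$ for the Fubini--Study metric. Let $D_y\subset\Pi_y$ be the ball of radius $\epsilon$ around $y$. Linear subspaces are totally geodesic. So for small $\epsilon$ the balls $D_y$ are the fibres of a smooth tubular neighbourhood $\rho:U\to Y$.

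For small $t$, the fibre $\sZ_t$ lies in the tube of radius $\epsilon/2$. Then $\sZ_t\cap D_y$ is a compact analytic subset of a ball, hence finite. Let $s_t(y)$ be the intersection cycle. Proper intersections of cycles with linear spaces vary continuously, so $s_t(y)$ is continuous in $(t,y)$. Since $s_0(y)=d[y]$, it has degree $d$.

We obtain continuous maps $f=\rho|_X:X\to Y$ and $s:Y\to\operatorname{Sym}^dX$ such that $s(y)$ has support $f^{-1}(y)$. The map $f^*$ is the specialization map. Let $X^\circ\subset X$ be the open set where $X$ is transverse to the balls. It consists of the points $x$ which have multiplicity one in $s(f(x))$.

\emph{Step 2. The first identity.} The symmetric group $S_d$ acts on the compact space
\[
W=\{(y,x_1,\dots,x_d)\in Y\times X^d:\ x_1+\dots+x_d=s(y)\}.
\]
The maps $y$ and $x_1$ identify $W/S_d$ with $Y$ and $W/S_{d-1}$ with $X$. By \cite[Theorem III.7.2]{Br}, in \v Cech cohomology we have
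\[
H^*(Y)=\check H^*(W)^{S_d}\subset\check H^*(W)^{S_{d-1}}=H^*(X).
\]
In particular $f^*$ is injective. For $\gamma\in H^*(X)$ put $\gamma_i=x_i^*\gamma$. The map $\gamma\mapsto\frac1d\sum\gamma_i$ is an $R$-linear projection onto $R$. It is the identity in the top degree, so it equals $P$. Consequently
\[
\chi_\alpha(\xi)=\prod_{i=1}^d(\xi-\alpha_i),\qquad \chi_\alpha(\alpha)=0,\qquad\chi'_\alpha(\alpha)=\prod_{i=2}^d(\alpha_1-\alpha_i).
\]

\emph{Step 3. The second identity.} The balls $D_y$ are complex submanifolds, so $Q=T_U/\ker d\rho$ is a complex vector bundle on $U$. It restricts to $T_Y$ on $Y$, whence $c_1(Q|_X)=-K$. The natural map $T_X\to Q|_X$ is an isomorphism over $X^\circ$, and $c_1(X)=0$. Thus $K$ restricts to zero on $X^\circ$.

For $i\geq2$ the class $\alpha_1-\alpha_i$ restricts to zero on the closed set $\{x_1=x_i\}$. By the continuity of \v Cech cohomology, it restricts to zero on an open neighbourhood $W_i$ of this set. The open sets $x_1^{-1}(X^\circ),W_2,\dots,W_d$ cover $W$. A product of classes vanishing respectively on the members of an open cover is zero. Hence $K\prod_{i\geq2}(\alpha_1-\alpha_i)=0$.
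\end{proof}

The subalgebra $R$ is in general not a Hodge substructure of $H^*(X)$. The next lemma corrects this, whatever the monodromy is.

\begin{lemma}\label{hodge}
There is a graded algebra automorphism $g$ of $H^*(X,\RR)$ such that $g(h)=h$ and $g\circ f^*:H^*(Y,\RR)\to H^*(X,\RR)$ is a morphism of real Hodge structures.
\end{lemma}

\begin{proof}
Let $M$ be the logarithm of the monodromy. It is a derivation of $H^*(X,\RR)$ which vanishes on $R$. On the universal cover of the punctured disc, with coordinate $z$, the Hodge filtrations of the fibres are $F(\sigma(z))$, where $\sigma(z)$ is the period.

Let $\Gamma$ be the connected spin group of $h^\perp\subset H^2(X,\RR)$, acting as in Theorem \ref{llv}\,(1). The orbit $\mathcal Q=\Gamma_\CC\cdot[\sigma]$ is a connected component of the quadric $\{q=0\}\subset\PP(h^\perp_\CC)$. The map $[\tau]\mapsto F(\tau)$ is equivariant, hence continuous on $\mathcal Q$. Since $e^{zM}$ is an algebra automorphism, we get
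\[
F_{\lim}=\lim_{\operatorname{Im}z\to\infty}e^{-zM}F(\sigma(z))=F(\sigma_{\lim}),\qquad e^{zM}F_{\lim}=F(e^{zM}\sigma_{\lim}),
\]
where $[\sigma_{\lim}]\in\mathcal Q$ is the line $F^2_{\lim}H^2$.

By the nilpotent orbit theorem (see \cite{Sc}), for $\operatorname{Im}z\gg0$ the point $[e^{zM}\sigma_{\lim}]$ lies in the connected component of the period domain that contains $[\sigma]$. The group $\Gamma$ is transitive on this component. Fix such a $z$ and choose $g\in\Gamma$ with $g[e^{zM}\sigma_{\lim}]=[\sigma]$. Then
\[
g f^*F^pH^*(Y)=g\,e^{zM}f^*F^pH^*(Y)\subset g\,e^{zM}F^p_{\lim}=F^p(\sigma).\qedhere
\]
\end{proof}

\begin{lemma}\label{forms}
If $Y$ is uniruled, then $H^0(\Omega_Y^k)=0$ for all $k>0$.
\end{lemma}

\begin{proof}
Let $\omega$ be a generator of the direct image of $\Omega^2_{\sV/T}(\log\sV_0)$ near $0$. We may assume that its restriction to $\sV_0$ has class $\sigma_{\lim}$. Then $\omega^j|_{\sV_0}$ has class $\sigma_{\lim}^j$, which is non-zero for $j\leq n$ because $[\sigma_{\lim}]\in\mathcal Q$. By base change, the forms $\omega^j|_{\sV_0}$ span all global logarithmic forms on $\sV_0$.

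Let $a\neq0$ be a holomorphic $k$-form on $Y$ with $k>0$. Its specialization is non-zero by Lemma \ref{cover}. Hence $k=2j$, and $\psi^*a=c\,\omega^j$ on the smooth locus of $\sV_0$ for some $c\neq0$. Since $\omega^n|_{\sV_0}\neq0$, the form $\omega$ is non-degenerate on a non-empty open subset of this locus. There, the contraction of $\omega^j$ with any non-zero tangent vector is non-zero. It follows that $\psi$ is \'etale on this open subset, and that the contraction of $a$ with any non-zero tangent vector at a general point of $Y$ is non-zero.

On the other hand, a general point of $Y$ lies on a free rational curve $u:\PP^1\to Y$. Contraction with $a$ gives a map $T_{\PP^1}\to u^*\Omega_Y^{k-1}$. This map is zero, because the target is a sum of line bundles of non-positive degree. This is a contradiction.
\end{proof}

The following proposition is the heart of the proof. It is the only place where we need $n\geq2$.

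\begin{proposition}\label{core}
Assume that $H^0(\Omega^k_Y)=0$ for all $k>0$ and that $d\leq n+1$. Then $d=n+1$ and $K_Y\cdot h^{2n-1}=0$.
\end{proposition}

\begin{proof}
The automorphism $g$ of Lemma \ref{hodge} fixes $h^{2n}$, so it preserves the Poincar\'e pairing. Replace $R$, $K$ and $P$ by $gR$, $gK$ and $gPg^{-1}$. The identities \eqref{two} still hold. Now $R$ is a real Hodge substructure, $P$ preserves types, and $K$ is a real class of type $(1,1)$. By assumption,
\begin{equation}\label{noforms}
P(\sigma^j)=P(\bs^j)=0\qquad\text{for all } j\geq1.
\end{equation}
Thus $\chi_\sigma(\xi)=\xi^d$, and \eqref{two} gives $\sigma^d=0$. Hence $d=n+1$.

\emph{Step 1. Linearizing the identities.} Put $b_j=P(\sigma^j\bs)\in H^{2j,2}(X)$ for $1\leq j\leq n$. For $\alpha=\sigma+\varepsilon\bs$ we have
\[
\chi_\alpha(\xi)\equiv\xi^{n+1}-\varepsilon(n+1)\sum_{j=1}^nb_j\,\xi^{n-j}\pmod{\varepsilon^2}.
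\]
The coefficients of $\varepsilon$ in \eqref{two} give
\begin{gather}
\sigma^n\bs=\sum_{j=1}^nb_j\,\sigma^{n-j},\label{lin1}\\
K\cdot\eta=0,\qquad\text{where}\quad\eta=n\,\sigma^{n-1}\bs-\sum_{j=1}^{n-1}(n-j)\,b_j\,\sigma^{n-1-j}.\label{lin2}
\end{gather}

\emph{Step 2. Positivity.} Define
\[
c_j=\frac{\int_Xb_j\,\sigma^{n-j}\bs^{n-1}}{\int_X(\sigma\bs)^n}.
\]
We claim that
\begin{equation}\label{convex}
c_j\geq0,\qquad c_1+\dots+c_n=1.
\end{equation}
The equality follows from \eqref{lin1} after multiplying by $\bs^{n-1}$.

For the inequalities, give $X$ the Ricci-flat metric of class $h$. Let $\bar*$ be the conjugate-linear Hodge star, so that the $L^2$ product on cohomology is $\langle\beta,\gamma\rangle=\int_X\beta\cdot\bar*\gamma$. The hard Lefschetz theorem for $h$ holds on $R\cong H^*(Y)$. So the Lefschetz components and the Hodge components of a class in $R$ lie in $R$. By Weil's formula for the star operator, $\bar*R=R$. Therefore $P$ is also the orthogonal projection for the $L^2$ product.

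At any point there is a unitary coframe in which $\sigma$ is a constant multiple of $\sum_{i=1}^ne_{2i-1}\wedge e_{2i}$. In this coframe one sees that $\bar*(\sigma^j\bs)$ is a non-zero constant multiple of $\sigma^{n-j}\bs^{n-1}$. Hence
\[
c_j=\frac{\langle P(\sigma^j\bs),\sigma^j\bs\rangle}{\langle\sigma^j\bs,\sigma^j\bs\rangle}=\frac{\|b_j\|^2}{\|\sigma^j\bs\|^2}\geq0.
\]

\emph{Step 3. Pairing $\eta$ with divisor classes.} Let $\kappa\in R$ be a K\"ahler class of $X$, and let $1\leq j\leq n-1$. We apply Lemma \ref{integrals} of the Appendix to $b=b_j$. In its notation, $r_0=c_j$. Since $P$ is $R$-linear and self-adjoint, \eqref{noforms} gives
\[
\int_Xb_j\,\bs^{j-1}\kappa^{2n-2j}=\int_X\sigma^j\bs\,P(\bs^{j-1})\,\kappa^{2n-2j}=\delta_{j1}\int_X\sigma\bs\,\kappa^{2n-2}.
\]
This says that $r_{n-j}=\delta_{j1}$. The lemma now yields
\[
\int_Xb_j\,\sigma^{n-1-j}\bs^{n-2}\kappa^2=\Big(c_j+\frac{j\,(\delta_{j1}-c_j)}{(n-1)(n-j)}\Big)\int_X(\sigma\bs)^{n-1}\kappa^2.
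\]
Summing over $j$, we find
\begin{equation}\label{quad}
\int_X\eta\,\bs^{n-2}\kappa^2=C\int_X(\sigma\bs)^{n-1}\kappa^2,
\end{equation}
where
\[
C=n-\frac1{n-1}-\frac n{n-1}\sum_{j=1}^{n-1}(n-1-j)\,c_j.
\]
The constant $C$ does not depend on $\kappa$. By \eqref{convex},
\[
C\geq n-\frac1{n-1}-\frac{n(n-2)}{n-1}=1.
\]

\emph{Step 4. Conclusion.} Both sides of \eqref{quad} are quadratic forms on the space of real $(1,1)$-classes in $R$. They agree near $h$, so they are equal. Evaluate the associated bilinear forms on $(K,h)$ and use \eqref{lin2}. We get $\int_X(\sigma\bs)^{n-1}Kh=0$. By \eqref{fujiki}, this integral and $\int_XKh^{2n-1}$ are both positive multiples of $q(K,h)$. Hence $K_Y\cdot h^{2n-1}=0$.
\end{proof}

It remains to turn this numerical statement into a geometric one.

\begin{proposition}\label{etale}
Assume that $K_Y\cdot h^{2n-1}\geq0$. Then, after a finite base change, the normalization $\sX$ of $\sZ$ is smooth over $T$, and $\sX_0\to Y$ is \'etale of degree $d$.
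\end{proposition}

\begin{proof}
After base change, the semistable model $\sV$ maps birationally onto $\sX$. So $\sX_0$ is generically reduced. Being a Cartier divisor on a normal variety, it is reduced. We thus have a finite morphism $\nu:\sX_0\to Y$ of degree $d$, and every component of $\sX_0$ dominates $Y$. The morphism $\nu$ is flat over an open set $Y^\circ$ whose complement has codimension at least two. Let $\Delta$ be the closure in $Y$ of its discriminant divisor over $Y^\circ$.

Cut by $2n-1$ general hyperplanes. We obtain a smooth curve $D\subset Y^\circ$ and a flat family of curves $D_t\subset\sX_t$, with $D_0=\nu^{-1}(D)$. Put $e=\deg Y$. Adjunction and Riemann--Roch give, for $t\neq0$,
\begin{align*}
-2\chi(\sO_{D_t})&=(2n-1)de,\\
-2\chi(\sO_{D_0})&=d\big(K_Y\cdot h^{2n-1}+(2n-1)e\big)+\Delta\cdot h^{2n-1}.
\end{align*}
These numbers are equal, so $\Delta\cdot h^{2n-1}=-d\,K_Y\cdot h^{2n-1}\leq0$. Hence $\Delta=0$, and $\nu$ is \'etale over $Y^\circ$. By the purity of the branch locus, the normalization of $\sX_0$ is \'etale over $Y$, and in particular smooth.

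The curve $D_0$ is smooth. It is connected, being a limit of connected curves, and it meets every component of $\sX_0$ in a curve. So $\sX_0$ is irreducible. The other fibres have trivial canonical bundle. After shrinking $T$, the divisor $K_\sX$ is therefore linearly equivalent to a multiple of $\sX_0$, hence Cartier.

The different of $(\sX,\sX_0)$ on the normalization of $\sX_0$ is zero, because $\sX_0$ is smooth in codimension one. By inversion of adjunction, $(\sX,\sX_0)$ is purely log terminal near $\sX_0$, and so $\sX_0$ is normal (see \cite[Theorems 4.9 and 4.16]{Ko}). Thus $\sX_0$ is smooth and \'etale over $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $K_Y\cdot h^{2n-1}\geq0$. The fibre $\sX_0$ in Proposition \ref{etale} is a projective deformation of $X$, so it is hyperk\"ahler. It is then the universal cover of $Y$, and (1) holds. In this case $K_Y$ is torsion, so $Y$ is not uniruled.

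Suppose that $K_Y\cdot h^{2n-1}<0$. Then $Y$ is uniruled by the theorem of Miyaoka and Mori (see \cite{MiMo}). It has no holomorphic forms of positive degree by Lemma \ref{forms}, and $d\geq n+2$ by Proposition \ref{core}.
\end{proof}

\begin{remark}
Case (2) occurs for large $d$. Take a hyperk\"ahler manifold $X\subset\PP^N$ and a finite linear projection of $X$ onto a linear subspace $\PP^{2n}$. Scaling the remaining coordinates to zero degenerates $X$ to a multiple structure of multiplicity $\deg X$ on $\PP^{2n}$.
\end{remark}

The same argument applies to morphisms.

\begin{corollary}
A finite surjective morphism $f:X\to Y$ of degree at most $n+1$, from a hyperk\"ahler manifold of dimension $2n\geq4$ to a smooth projective variety, is \'etale.
\end{corollary}

\begin{proof}
If $Y$ has a non-zero holomorphic form of positive degree, then its pull-back is a non-zero multiple of some $\sigma^j$, and so $df$ is everywhere injective. Otherwise, Steps 2 and 3 of Lemma \ref{cover} apply, with $s(y)$ the fibre cycle and $Q=f^*T_Y$. The proof of Proposition \ref{core}, with $g$ the identity and $h$ the pull-back of an ample class, shows that the ramification divisor has degree zero.
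\end{proof}

\section{Smoothing and the Hilbert scheme}\label{hilbert}

We now determine which ropes occur in case (1) of Theorem \ref{main}, and describe their Hilbert points. Up to Corollary \ref{smoothing}, $Y\subset\PP^N$ is an Enriques manifold of index $d$ with universal cover $\pi:X\to Y$ and covering group $G$. We write $\varphi:X\to\PP^N$ for the composite map.

\begin{definition}
A multiple structure $Z$ on $Y$ is \emph{of torsion type} if there are ideals
\[
\sO_Z=\sI_0\supset\sI_1\supset\dots\supset\sI_r=0
\]
such that $\sI_1$ is the ideal of $Y$, $\sI_1\sI_j\subset\sI_{j+1}$, and each $\sI_j/\sI_{j+1}$ is a direct sum of powers of $K_Y$.
\end{definition}

A rope with conormal bundle $\sE$ is of torsion type. Let $A$ be a complete noetherian local $\CC$-algebra with residue field $\CC$, and let $Z_A\subset\PP^N_A$ be a flat deformation of $Z$. Then $\pi$ extends uniquely to an \'etale $G$-cover $\widetilde Z_A\to Z_A$. We put
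\[
B_A=H^0(\widetilde Z_A,\sO_{\widetilde Z_A}),\qquad B=B_\CC.
\]
These are finite algebras with an action of $G$. Passing from $Z_A$ to $B_A$ is analogous to the blowing down of deformations in \cite{Wa}.

\begin{lemma}\label{fibration}
Let $Z$ be of torsion type. Then $B$ is a local Artin algebra, $B_A$ is a flat deformation of $B$ whose formation commutes with base change, and $\widetilde Z_A\to\Spec B_A$ is smooth with closed fibre $X$.
\end{lemma}

\begin{proof}
Let $\widetilde\sI_j$ be the pull-back of $\sI_j$ to $\widetilde Z$, and put $\mathfrak b_j=H^0(\widetilde\sI_j)$. The quotients $\widetilde\sI_j/\widetilde\sI_{j+1}$ are trivial bundles on $X$, and $H^1(\sO_X)=0$. So $H^1(\widetilde\sI_j)=0$ for all $j$, and
\[
(\mathfrak b_j/\mathfrak b_{j+1})\otimes_\CC\sO_X\cong\widetilde\sI_j/\widetilde\sI_{j+1}.
\]
In particular $B$ is local with maximal ideal $\mathfrak b_1$, and $\mathfrak b_1$ generates the ideal of $X$. By descending induction, the maps $\mathfrak b_j\otimes_B\sO_{\widetilde Z}\to\widetilde\sI_j$ are isomorphisms. For $j=1$ this is the local criterion for the flatness of $\widetilde Z$ over $B$.

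Since $H^1(\sO_{\widetilde Z})=0$, the algebra $B_A$ is flat over $A$ and commutes with base change. By the fibrewise criterion, $\widetilde Z_A$ is flat over $B_A$. It is proper with smooth closed fibre $X$, hence smooth over $B_A$.
\end{proof}

Let $\Hilb_Z$ be the functor of infinitesimal deformations of $Z$ in $\PP^N$, and let $\Def_G(B)$ be the functor of $G$-equivariant deformations of the algebra $B$. The next theorem says that all obstructions to deforming $Z$ come from $B$.

\begin{theorem}\label{local}
Let $Z\subset\PP^N$ be a multiple structure of torsion type on $Y$. Then the morphism
\[
\Hilb_Z\to\Def_G(B),\qquad Z_A\mapsto B_A,
\]
is smooth.
\end{theorem}

\begin{proof}
\emph{Step 1. Deformations of $\varphi$.} A deformation of $\varphi$ over a local Artin algebra $S$ is a triple $(\sX,\Phi,\iota)$. Here $\sX$ is flat over $S$, $\iota$ identifies $X$ with its closed fibre, and $\Phi:\sX\to\PP^N$ satisfies $\Phi\circ\iota=\varphi$. Such a triple has no non-trivial automorphisms, since $H^0(T_X)=0$. So the deformation functor is pro-represented by a complete local ring $\Lambda$.

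The deformations of the pair $(X,\varphi^*\sO(1))$ are unobstructed (see \cite[1.14]{Hu}), and sections lift because $H^1(\varphi^*\sO(1))=0$. Hence $\Lambda$ is a power series ring (compare \cite[Lemma 3.1]{MR}).

As $\varphi$ is $G$-invariant, $G$ acts on the functor by $g\cdot(\sX,\Phi,\iota)=(\sX,\Phi,\iota\circ g^{-1})$, and therefore on $\Lambda$. Suppose that $G$ also acts on $S$. A homomorphism $\Lambda\to S$ is then equivariant exactly when the action on $X$ extends to an action on $\sX$ which covers the action on $\Spec S$ and leaves $\Phi$ invariant. This extension is unique, again because triples have no automorphisms.

\emph{Step 2. Lifting.} Let $A'\to A$ be a surjection of local Artin algebras. Let $Z_A\in\Hilb_Z(A)$, and let $B'$ be an equivariant flat lifting of $B_A$ to $A'$. By Lemma \ref{fibration}, $\widetilde Z_A\to\PP^N$ is a deformation of $\varphi$ over $B_A$. It is classified by an equivariant homomorphism $\Lambda\to B_A$.

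Choose a $G$-stable complement $V$ of $\mathfrak m_\Lambda^2$ in $\mathfrak m_\Lambda$, so that $\Lambda=\CC[[V]]$. The map $V\to\mathfrak m_{B_A}$ lifts equivariantly to $\mathfrak m_{B'}$. This gives an equivariant homomorphism $\Lambda\to B'$. By Step 1 we get a $G$-scheme $\sX'$, smooth over $B'$, with an invariant map to $\PP^N$, which extends $\widetilde Z_A\to\PP^N$.

The action on $\sX'$ is free. The quotient $Z'=\sX'/G$ is flat over $A'$ and restricts to $Z_A$. The map $Z'\to\PP^N_{A'}$ is a closed immersion, because it is one on the closed fibre. Finally $\widetilde Z'=\sX'$ and $H^0(\sO_{\sX'})=B'$. Thus $Z'$ is the required lifting.
\end{proof}

For a rope with conormal bundle $\sE$, the algebra $B$ is the regular representation of $G$, and its maximal ideal has square zero. Let $\mathbf A_d$ be the affine scheme of commutative associative multiplications
\[
x_ix_j=a_{ij}\,x_{i+j},\qquad i,j\in\ZZ/d\ZZ,\quad x_0=1.
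\]
Then $B$ corresponds to the point $o$ at which $a_{ij}=0$ for all $i,j\neq0$. Rescaling all $x_i$ with $i\neq0$ by the same factor defines a $\CC^*$-action which contracts $\mathbf A_d$ to $o$. This gives a short proof of the smoothing theorem of Mukherjee and Raychaudhury.

\begin{corollary}[{\cite[Theorem 4.1]{MR}}]\label{smoothing}
Every rope $Z\subset\PP^N$ on $Y$ with conormal bundle $\sE$ has a hyperk\"ahler smoothing.
\end{corollary}

\begin{proof}
The $\CC^*$-orbit of the point with all $a_{ij}=1$ gives a deformation $B_A$ of $B$ over $A=\CC[[t]]$ whose generic fibre is a $G$-torsor. By Theorem \ref{local} it comes from some $Z_A\subset\PP^N_A$. The geometric generic fibre of $Z_A$ is then a geometric fibre of the smooth projective morphism $\widetilde Z_A\to\Spec B_A$. Hence $[Z]$ lies in the closure of the open subset of the Hilbert scheme that parametrizes hyperk\"ahler manifolds. It remains to choose a curve through $[Z]$ which meets this subset.
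\end{proof}

\begin{corollary}\label{charact}
A smooth connected projective variety $Y$ of dimension $2n\geq4$ is an Enriques manifold if and only if it supports a multiple structure of multiplicity $d$, with $2\leq d\leq n+1$, which has a hyperk\"ahler smoothing. In that case $d$ is the index of $Y$.
\end{corollary}

\begin{proof}
If such a multiple structure exists, apply Theorem \ref{main}. If $Y$ is an Enriques manifold, apply Corollary \ref{smoothing} to a projective embedding of the split rope $\Spec_Y(\sO_Y\oplus\sE)$. Its multiplicity is the index, which divides $n+1$.
\end{proof}

\begin{theorem}\label{ropes}
Let $Z\subset\PP^N$ be a rope of multiplicity $d$, with $2\leq d\leq n+1$, on a smooth variety $Y$ of dimension $2n\geq4$. Assume that its conormal bundle $\sF$ is slope semistable with respect to $h$; this is automatic for $d=2$. Then $Z$ has a hyperk\"ahler smoothing if and only if $Y$ is an Enriques manifold of index $d$ and $\sF\cong\sE$.
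\end{theorem}

\begin{proof}
One implication is Corollary \ref{smoothing}. Suppose that $Z$ has a hyperk\"ahler smoothing. By Theorem \ref{main}, $Y$ is an Enriques manifold of index $d$, and $Z$ has the same Hilbert polynomial as the universal cover $X$ of $Y$. Thus
\[
\chi(\sF(k))=(d-1)\,\chi(\sO_Y(k))\qquad\text{for all }k.
\]
Since $K_Y$ is torsion, Riemann--Roch gives $c_1(\sF)\cdot h^{2n-1}=0$ and $\operatorname{ch}_2(\sF)\cdot h^{2n-2}=0$. A semistable bundle with these two properties is a successive extension of unitary flat bundles (see \cite[Theorems 1 and 2]{Si}). On $Y$, unitary flat bundles are sums of powers of $K_Y$. The extensions split, because $H^1(K_Y^{\otimes i})\subset H^1(\sO_X)=0$. So $Z$ is of torsion type, and $\sF=(\mathfrak m_B\otimes\pi_*\sO_X)^G$.

Now apply Lemma \ref{fibration} to the smoothing over $A=\widehat\sO_{T,0}$. The geometric generic fibre of $Z_A$ is simply connected, so its $G$-cover is trivial. Hence the generic fibre of $B_A$ is the regular representation of $G$. By flatness, so is $B$. This means that $\sF\cong\sE$.
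\end{proof}

For example, no ribbon on a smooth variety of dimension $4,8,12,\dots$ is a limit of hyperk\"ahler manifolds, since the index must divide $n+1$.

\begin{theorem}\label{point}
Let $Z\subset\PP^N$ be a rope with conormal bundle $\sE$ on an Enriques manifold of index $d$. Then, for some $r$,
\[
\widehat\sO_{\Hilb,[Z]}\cong\widehat\sO_{\mathbf A_d,o}[[t_1,\dots,t_r]].
\]
In particular:
\begin{itemize}
\item[(1)] the Hilbert point of $Z$ is smooth if and only if $d\leq3$;
\item[(2)] if $d=4$, then $\widehat\sO_{\Hilb,[Z]}\cong\CC[[u_1,u_2,u_3,u_4,t_1,\dots,t_r]]/(u_1u_2-u_3u_4)$.
\end{itemize}
\end{theorem}

\begin{proof}
A homogeneous basis of a deformation of $B$ extends to any lifting. So the completion of $\mathbf A_d$ at $o$ is smooth over $\Def_G(B)$. A first-order change of basis $x_i\mapsto(1+\varepsilon\lambda_i)x_i$ does not alter structure constants that are multiples of $\varepsilon$. So the map on tangent spaces is bijective, and $\widehat\sO_{\mathbf A_d,o}$ is a hull of $\Def_G(B)$. The first assertion now follows from Theorem \ref{local}.

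Tonini identifies the stack of $\mu_d$-covers with the quotient of $\mathbf A_d$ by a torus, and proves that it is smooth if and only if $d\leq3$ (see \cite{To}). The singular locus of $\mathbf A_d$ is closed and $\CC^*$-stable, so it contains $o$ if it is non-empty. This proves (1). Explicitly, $\mathbf A_2$ is the line with coordinate $a_{11}$, and $\mathbf A_3$ is the plane with coordinates $a_{11},a_{22}$.

For $d=4$, associativity gives
\[
a_{13}=a_{11}a_{23}=a_{33}a_{12},\qquad a_{22}=a_{12}a_{23}.
\]
So $\mathbf A_4$ is a closed subscheme of the integral quadric threefold $a_{11}a_{23}=a_{33}a_{12}$. It contains the three-dimensional family obtained by rescaling the basis of the group algebra. Hence it is the whole quadric, which proves (2).
\end{proof}

Enriques manifolds of index four exist, so the smoothness proved for $d=2$ in \cite[Proposition 4.3]{MR} does fail in higher index.

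\section{Appendix}

We prove the relation between intersection numbers that was used in Proposition \ref{core}.

\begin{lemma}\label{integrals}
Let $X$ be a hyperk\"ahler manifold of dimension $2n\geq4$ with a K\"ahler class $\kappa$. Let $1\leq j\leq n-1$ and $b\in H^{2j,2}(X)$. For $0\leq i\leq n-j$ put
\[
r_i=\frac{\int_Xb\,\sigma^{n-j-i}\,\bs^{n-1-i}\,\kappa^{2i}}{\int_X(\sigma\bs)^{n-i}\,\kappa^{2i}}.
\]
Then
\[
r_1=r_0+\frac{j}{(n-1)(n-j)}\,(r_{n-j}-r_0).
\]
\end{lemma}

\begin{proof}
Let $S\subset H^*(X)$ be the subalgebra generated by $\sigma$, $\bs$ and $\kappa$. By the Poincar\'e--Birkhoff--Witt theorem, it is the submodule generated by $1$ under the Lie algebra of Theorem \ref{llv}\,(2). So it is stable under the adjoints of the three multiplication operators. It also contains the volume class. The operator $\bar*$ exchanges $1$ with the volume class, and exchanges each multiplication operator with its adjoint. Hence $\bar*S=S$, and the Poincar\'e pairing is non-degenerate on $S$.

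The numbers $r_i$ depend only on the pairing of $b$ with $S$. We may therefore replace $b$ by its orthogonal projection to $S$. This projection has type $(2j,2)$, so it is of the form
\[
u\,\sigma^j\bs+v\,\sigma^{j-1}\kappa^2,\qquad u,v\in\CC.
\]
Put $I_i=\int_X(\sigma\bs)^{n-i}\kappa^{2i}$. Then $r_i=u+v\,I_{i+1}/I_i$.

We have $q(\kappa+x\sigma+y\bs)=q(\kappa)+2xy\,q(\sigma,\bs)$. Comparing the coefficients of $(xy)^{n-i}$ in \eqref{fujiki} gives
\[
\frac{(2n)!}{(2i)!\,\big((n-i)!\big)^2}\,I_i=c_X\binom ni q(\kappa)^i\big(2q(\sigma,\bs)\big)^{n-i}.
\]
Thus $I_i>0$, and
\[
\frac{I_{i+1}}{I_i}=\frac{q(\kappa)}{q(\sigma,\bs)}\cdot\frac{2i+1}{n-i}=\frac{q(\kappa)}{q(\sigma,\bs)}\Big(\frac{2n+1}{n-i}-2\Big).
\]
So $r_i$ is an affine function of $1/(n-i)$. The lemma follows, since
\[
\Big(\frac1{n-1}-\frac1n\Big)\Big/\Big(\frac1j-\frac1n\Big)=\frac j{(n-1)(n-j)}.\qedhere
\]
\end{proof}

\end{document}
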